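\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[T1]{fontenc}

\newcommand{\rr}[1]{\mathbf R^{#1}}
\newcommand{\eabs}[1]{\langle #1\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\SG}{\operatorname{SG}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cS}{\mathscr S}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Universality and undecidability of Levi conditions]
{Universality and undecidability of Levi conditions for
hyperbolic Cauchy problems on $\rr d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

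\keywords{Hyperbolic Cauchy problem, Levi condition, double
characteristics, strong hyperbolicity, undecidability}
\subjclass[2020]{35L15, 35L45, 35L80, 03D35}

\begin{document}

\begin{abstract}
We determine all sets of parameters for which the Cauchy problem for a
polynomial family of linear differential operators can be solvable.
They are the $F_\sigma$ sets, and for rational coefficients the
effective $F_\sigma$ sets. Each of them is the set of well-posedness
of a scalar wave equation in which only the first order term varies,
and whose spatial principal part is a sum of squares of affine vector
fields. Each of them is also the set of strong hyperbolicity of a
first order system with affine coefficients and uniformly
symmetrizable symbol. It follows that well-posedness for operators
with double characteristics and strong hyperbolicity of systems have
no algebraic characterization, and are algorithmically undecidable.
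Undecidability also holds for the global well-posedness of
$\SG$-hyperbolic problems.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec0}

In \cite{CJT}, Coriasco, Johansson and Toft showed that the global
wave-front sets of solutions to $\SG$-hyperbolic equations on $\rr d$
move along bicharacteristics. Their theorem requires characteristic
roots of constant multiplicity, and a \emph{Levi condition} on the
lower order terms (cf. \cite{CoRo}). It was later extended to
involutive roots, again under a Levi condition (see \cite{AAC}). Such
conditions make the Cauchy problem well-posed, so that there are
solutions whose singularities can be followed. Any attempt to treat
general multiplicities therefore meets the basic problem of the linear
hyperbolic theory: to find conditions on the coefficients which are
necessary and sufficient for well-posedness.

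For constant coefficients this problem was solved by G{\aa}rding
\cite{Ga}, and the corresponding $L^2$ problem for first order systems
by Kreiss \cite{Kr}. By Tarski's theorem \cite{Ta}, both criteria
amount to finitely many polynomial inequalities in the coefficients,
and can be checked by an algorithm. For scalar operators with variable
coefficients, complete criteria are known for constant multiplicities
\cite{Ch,FlSt}, and for second order operators with analytic
coefficients in two variables \cite{Ni1}. At general double
characteristics there are the necessary conditions of Ivrii, Petkov
and H{\"o}rmander \cite{Ho77,IvPe}, which are not sufficient
\cite{BeNi}, and many sufficient conditions (see \cite{Ni2}). For
first order systems, a bounded symmetrizer is necessary for $L^2$
well-posedness \cite{IvPe} but not sufficient \cite{Met,St}, while a
Lipschitz symmetrizer is sufficient \cite{Met}. We refer to
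\cite{Ni3,RuSa} for recent work on scalar operators and on systems.

In this paper we show that these gaps cannot be closed by any
algebraic or algorithmic criterion. We do so by finding all the sets
which such a criterion would have to describe. More precisely,
consider scalar operators
\begin{equation}\label{introP}
P_\alpha =D_t^2-\sum _{j=1}^MZ_j^2-Z_0(\alpha ),\qquad \alpha \in \rr m,
\end{equation}
where each $Z_j$ has the form $\sum a_i(x)D_{x_i}$, with real
\emph{affine} functions $a_i$. Only the first order term $Z_0(\alpha )$
depends on $\alpha$, and it is a polynomial of degree at most two in
$\alpha$. Consider also systems
\begin{equation}\label{introL}
L_\alpha =D_t-\sum _{i=1}^dA_i(x,\alpha )D_{x_i},
\end{equation}
where the matrices $A_i$ are affine in $x$ and in $\alpha$, and the
symbol is uniformly symmetrizable. We prove that for \emph{every}
countable union $S$ of closed subsets of $\rr m$ there are families
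\eqref{introP} and \eqref{introL} such that, near the origin,
\begin{equation}\label{intromain}
\begin{aligned}
\alpha \in S\quad &\Longleftrightarrow \quad
\text{the Cauchy problem for $P_\alpha$ is well-posed},
\\[1ex]
\alpha \in S\quad &\Longleftrightarrow \quad
\text{$L_\alpha$ is strongly hyperbolic}.
\end{aligned}
\end{equation}
For a given $m$, one principal part in \eqref{introP} serves for all
$S$. The choice of a definition of well-posedness hardly matters here.
For $\alpha \in S$ there are energy estimates in all Sobolev spaces,
without loss of derivatives in the case of $L_\alpha$. For
$\alpha \notin S$ there are smooth data with no distribution solution
in any neighbourhood of the origin. Conversely, for any polynomial
family of operators, the parameters for which the Cauchy problem is
solvable form a countable union of closed sets.

We also prove the effective version of this statement. The sets which
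occur for families with rational coefficients are exactly the
\emph{effective} $F_\sigma$ sets (see Definition \ref{def:eff}). For
example, there is a family \eqref{introP} which is well-posed precisely
when $\alpha$ is rational. There is another one for which neither the
well-posed nor the ill-posed members with $\alpha \in \mathbf N$ can be
listed by an algorithm. The order and the multiplicity in
\eqref{introP}, and the degree in $x$ of the coefficients in
\eqref{introL}, are the smallest for which this can happen, since
strictly hyperbolic problems are well-posed, and constant coefficients
are covered by \cite{Ga,Kr}. On the other hand, our dimension $d$ is
large, and nothing is claimed in low dimensions.

\medskip

The proofs rest on the theorem of Davis, Putnam, Robinson and
Matiyasevich \cite{Da,Ma}. The main task is to make a scalar second
order operator sensitive to integers, in arbitrarily small
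neighbourhoods of a point. We confine a magnetic Laplacian to a small
circle, where the lowest energy vanishes only for integer flux, as in
the Aharonov--Bohm effect. The confinement is produced by Witten's
deformation \cite{Wi}, and costs no energy in the limit. The passage
from a Diophantine equation to a real inequality, by means of a
polynomial weight, follows an idea of Richardson \cite{Ri}. The
reduction to affine coefficients is a lifting in the spirit of
\cite{RoSt}. For systems, the negative term comes from the commutator
of two vector fields which generate a harmonic oscillator, as in the
examples of M{\'e}tivier \cite{Met}.

The closest earlier results known to us concern other problems. Arnold
\cite{Ar} proved that Lyapunov stability has no algebraic criterion.
Denef and Lipshitz \cite{DeLi} used Hilbert's tenth problem to show
that the existence of power series solutions of partial differential
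equations is undecidable. Conditions of Diophantine approximation
appear in the work of M{\"u}ller and Ricci \cite{MuRi} on local
solvability. We are not aware of earlier results of the type
\eqref{intromain}, or of undecidability results for hyperbolic
well-posedness.

Section \ref{sec1} contains the definitions and the arithmetic input.
In Section \ref{sec2} we relate well-posedness to lower bounds for
quadratic forms, and in Section \ref{sec3} we construct the forms. The
main theorems are proved in Section \ref{sec4}, where they are also
applied to global $\SG$-hyperbolic problems.

\section{Preliminaries}\label{sec1}

We write $D=-i\partial$, and denote the $L^2$ product and norm by
$(\,\cdot \,,\cdot \,)$ and $\| \cdot \|$. A complex number is called
rational when it belongs to $\mathbf Q(i)$.

\subsection{$\SG$ symbols, Sobolev-Kato spaces and fields}

The class $\SG ^{\rho ,\sigma}$ consists of the smooth functions $a$ on
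$\rr {2d}$ with
$$
|\partial _x^\beta \partial _\xi ^\gamma a(x,\xi )|\le
C_{\beta \gamma}\eabs x^{\rho -|\beta |}\eabs \xi ^{\sigma -|\gamma |}.
$$
The Sobolev-Kato space $H^{\rho ,\sigma}$ has the norm
$\| u\| _{\rho ,\sigma}=\| \Lambda u\|$, where
$\Lambda =\eabs x^\rho \eabs D^\sigma$. Its dual is
$H^{-\rho ,-\sigma}$, and the intersection of all these spaces is
$\cS$. We set $H^\sigma =H^{0,\sigma}$. From the $\SG$ calculus (see
\cite{Co}) we only need that
\begin{equation}\label{conj}
\Lambda Z\Lambda ^{-1}-Z\quad \text{is bounded on $L^2$}
\end{equation}
when $Z$ has its symbol in $\SG ^{1,1}$.

By a \emph{field} we mean an operator $Z=\sum a_i(x)D_{x_i}$ with
complex polynomial coefficients and $\sum \partial _ia_i=0$. Then
$Z^*=\sum \overline {a_i}D_{x_i}$. The field is \emph{real} or
\emph{affine} when all $a_i$ are. Affine fields have symbols in
$\SG ^{1,1}$. If $U$ and $V$ are real affine fields, then so is
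$i[U,V]$, and
\begin{equation}\label{squares}
(U+iV)^*(U+iV)=U^2+V^2+i[U,V].
\end{equation}
For a column $X=(X_j)$ of first order operators we have
$\| Xu\| ^2=\sum \| X_ju\| ^2$ and $X^*X=\sum X_j^*X_j$. If $Y$ is one
more first order operator, we set
\begin{equation}\label{Kdef}
K(X,Y)=\begin{pmatrix}0&X^*&-Y^*\\ X&0&0\\ Y&0&0\end{pmatrix}.
\end{equation}
This matrix acts on vectors $U=(u,p,q)$, where $u$ and $q$ are scalar.

\subsection{Well-posedness and solvability}

Let $P_j$ be differential operators of order at most $j$, whose
coefficients are smooth square matrices, and let
\begin{equation}\label{genP}
P=D_t^\nu +\sum _{j=1}^\nu P_j(t,x,D_x)D_t^{\nu -j}.
\end{equation}
The Cauchy problem for $P$ is
\begin{equation}\label{CP}
Pu=F,\qquad D_t^ju|_{t=0}=g_j,\quad j=0,\dots ,\nu -1.
\end{equation}

\begin{defn}\label{def:wp}
Let $P$ be as in \eqref{genP}.
\begin{enumerate}
\item $P$ is \emph{well-posed} if the origin has an open neighbourhood
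$\Omega \subseteq \rr {1+d}$ such that \eqref{CP} has exactly one
solution in $C^\infty (\Omega )$ for all $F\in C^\infty (\rr {1+d})$
and $g_j\in C^\infty (\rr d)$.
\item When $\nu =1$, $P$ is \emph{strongly hyperbolic} if $P+B$ is
well-posed for every smooth matrix $B(t,x)$.
\item $P$ is \emph{well-posed in $\cS$} if, for some $T>0$, \eqref{CP}
has exactly one solution in $C^\infty ([-T,T],\cS )$ for all $F$ in
this space and all $g_j\in \cS$.
\item $P$ is \emph{solvable} if for every $g\in C_0^\infty (\rr d)$
there is a distribution $u$, in some neighbourhood of the origin,
which vanishes for $t<0$ and satisfies $Pu=\delta (t)\otimes g$.
\end{enumerate}
\end{defn}

Each of (1)--(3) implies (4), as is seen by multiplying a solution of
\eqref{CP} by the Heaviside function of $t$. A matrix symbol $k(x,\xi )$
is called \emph{uniformly symmetrizable} if there is a constant $C$
such that, for every $(x,\xi )\in \rr {2d}$, $\Sigma k(x,\xi )$ is
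Hermitian for some Hermitian matrix $\Sigma$ with
$C^{-1}\le \Sigma \le C$.

Let $A$ be a scalar second order operator on $\rr d$ with polynomial
coefficients. Choose $c\ge 1$ such that the modulus of its principal
symbol is at most $c^2|\xi |^2$ when $|x|\le 1$. A \emph{cone of
dependence} is a set
$$
\Gamma =\{ \, (t,x)\, ;\, t>-t_1,\ |x-x_0|<c(t_0-t)\, \} ,\qquad t_0,t_1>0,
$$
in which $|x|<1$.

\begin{lemma}\label{holmgren}
Let $u\in \mathscr D'(\Gamma )$ vanish for $t<0$. If $(D_t^2-A)u=0$,
then $u=0$. The same holds for the system $D_t-K(X,Y)$, when $X_j$ and
$Y$ are fields and $A=X^*X-Y^*Y$.
\end{lemma}

\begin{proof}
The first claim follows from Holmgren's theorem
\cite[Theorem 8.6.5]{Ho}, since $\Gamma$ is swept out by the
non-characteristic surfaces $c(t_0-t)=(|x-x_0|^2+b)^{1/2}$, $b>0$. If
$(u,p,q)$ solves the system, then $(D_t^2-A)u=0$. Hence $u=0$, and
then $D_tp=0$ and $D_tq=0$ give $p=0$ and $q=0$.
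\end{proof}

\subsection{Effective $F_\sigma$ sets and Diophantine equations}

A set of finite objects is \emph{recursively enumerable} if its
elements can be listed by an algorithm. A \emph{rational ball} is an
open ball with rational centre and radius.

\begin{defn}\label{def:eff}
A set $S\subseteq \rr m$ is an \emph{effective $F_\sigma$ set} if there
is a recursively enumerable set $\mathcal E$ of pairs $(j,B)$, where
$j\ge 1$ is an integer and $B$ is a rational ball, such that
\begin{equation}\label{Fsigma}
\rr m\setminus S=\bigcap _{j\ge 1}U_j,\qquad
U_j=\bigcup _{(j,B)\in \mathcal E}B.
\end{equation}
\end{defn}

If $\mathcal E$ is arbitrary, then \eqref{Fsigma} describes the general
$F_\sigma$ set.

\begin{rem}\label{rem:tarski}
The same class is obtained if the sets $B$ are allowed to be open
semialgebraic sets defined over $\mathbf Q$. Indeed, by \cite{Ta} one
can decide whether a rational ball is contained in such a set.
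\end{rem}

The theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Da,Ma}
states that every recursively enumerable subset of $\mathbf Z^a$ is the
projection, on the first $a$ coordinates, of the set of zeros in
$\mathbf Z^k$ of a polynomial with integer coefficients, for some
$k\ge a$. For a vector $n$ we write $n'=(n_3,\dots ,n_{m+2})$.

\begin{lemma}\label{coding}
Let $S\subseteq \rr m$ be an effective $F_\sigma$ set. Then there are
$k\ge m+2$ and $Q\in \mathbf Z[n_1,\dots ,n_k]$ whose zeros
$n\in \mathbf Z^k$ satisfy $n_1\ge 1$, and have the following
properties.
\begin{enumerate}
\item If $\alpha \in S$, then $|n_2\alpha -n'|>n_1$ for all zeros with
$n_1$ large enough.
\item If $\alpha \notin S$, then for every $j\ge 1$ there is a zero with
$n_1=j$ and $|n_2\alpha -n'|\le 1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the triples $(n_1,n_2,n')\in \mathbf Z^{m+2}$ with
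$n_1,n_2\ge 1$ such that, for each $i\le n_1$, the closed ball with
centre $n'/n_2$ and radius $n_1/n_2$ is contained in some $B$ with
$(i,B)\in \mathcal E$. They form a recursively enumerable set. Let $Q$
be a polynomial whose integer zeros project onto this set.

If $\alpha \in S$, then $\alpha \notin U_i$ for some $i$, which gives
(1) for $n_1\ge i$. If $\alpha \notin S$, then for $i\le j$ we can
choose $(i,B_i)\in \mathcal E$ with $\alpha \in B_i$. By Dirichlet's
approximation theorem there are arbitrarily large $n_2$ such that
$|n_2\alpha -n'|\le 1/2$ for some $n'\in \mathbf Z^m$. The closed ball
with centre $n'/n_2$ and radius $j/n_2$ then lies within distance
$(j+1)/n_2$ of $\alpha$. It is contained in all $B_i$ when $n_2$ is
large, and (2) follows.
\end{proof}

\section{Quadratic forms and the Cauchy problem}\label{sec2}

\subsection{Energy estimates in Sobolev-Kato spaces}

We first give sufficient conditions for well-posedness.

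\begin{prop}\label{suff}
Let $X$ be a column of fields, $Y$ a field, $\mu$ a real field, and
$0<\kappa <1$. Let $V\subseteq \rr d$ be an open neighbourhood of the
origin, and let $\chi \in C_0^\infty (V)$ be real and equal to $1$ near
the origin.
\begin{enumerate}
\item Let $A=X^*X-\mu$, and assume that
\begin{equation}\label{formI}
(\mu u,u)\le \kappa \| Xu\| ^2+\| u\| ^2,\qquad u\in C_0^\infty (V).
\end{equation}
Then $D_t^2-\chi A\chi$ is well-posed in $\cS$, and $D_t^2-A$ is
well-posed.
\item Let $K=K(X,Y)$, and assume that
\begin{equation}\label{formII}
\| Yu\| ^2\le \kappa \| Xu\| ^2,\qquad u\in C_0^\infty (V).
\end{equation}
Then $L=D_t-\chi K$ is well-posed in $\cS$, and $D_t-K$ is strongly
hyperbolic. Moreover, for all $\rho ,\sigma$ and $T$ there is a constant
$C$ such that
\begin{equation}\label{noloss}
\| U(t)\| _{\rho ,\sigma}\le C\Big ( \| U(t_0)\| _{\rho ,\sigma}+
\Big | \int _{t_0}^t\| LU(t')\| _{\rho ,\sigma}\, dt'\Big | \Big )
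\end{equation}
for $U\in C^\infty ([-T,T],\cS )$ and $t,t_0\in [-T,T]$.
\end{enumerate}
\end{prop}

\begin{proof}
Set $X_\chi =X\circ \chi$, $Y_\chi =Y\circ \chi$ and
$\mu _\chi =\chi \mu \chi$. These operators have symbols in
$\SG ^{1,1}$.

(1) Let $P=D_t^2-\chi A\chi$, $u\in C^\infty ([-T,T],\cS )$ and
$v=\Lambda u$. By \eqref{conj},
\begin{equation}\label{conjeq}
\partial _t^2v+(X_\chi ^*+R_1)(X_\chi +R_2)v-(\mu _\chi +R_3)v=-\Lambda Pu,
\end{equation}
where $R_1$, $R_2$ and $R_3$ are bounded on $L^2$. Let
$$
E=\| \partial _tv\| ^2+\| X_\chi v\| ^2-(\mu _\chi v,v)
+2\re (R_2v,X_\chi v)+C_0\| v\| ^2.
$$
If $C_0$ is large, then \eqref{formI} gives
$$
C^{-1}\big ( \| \partial _tv\| ^2+\| X_\chi v\| ^2+\| v\| ^2\big )
\le E\le C\big ( \| \partial _tv\| ^2+\| v\| _{H^1}^2\big ) .
$$
Furthermore,
\begin{multline*}
E'=2\re \big ( \partial _t^2v+X_\chi ^*X_\chi v+X_\chi ^*R_2v-\mu _\chi v,
\partial _tv\big )
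\\
+2\re (R_2\partial _tv,X_\chi v)+2C_0\re (v,\partial _tv).
\end{multline*}
By \eqref{conjeq} we get $|E'|\le CE+C\| \Lambda Pu\| E^{1/2}$. Hence
\begin{multline*}
\| u(t)\| _{\rho ,\sigma}+\| \partial _tu(t)\| _{\rho ,\sigma}
\\
\le C\Big ( \| u(t_0)\| _{\rho ,\sigma +1}+\| \partial _tu(t_0)\| _{\rho ,\sigma}
+\Big | \int _{t_0}^t\| Pu(t')\| _{\rho ,\sigma}\, dt'\Big | \Big ) .
\end{multline*}
This holds for all $\rho ,\sigma$ and in both directions of time, and
$P^*=P$. The usual duality argument (see \cite[Section 23.1]{Ho}) now
gives, for data in $\cS$, a solution in each space
$L^\infty ([-T,T],H^{\rho ,\sigma})$. These solutions agree by the
estimate, and are smooth in $t$ by the equation. Thus $P$ is well-posed
in $\cS$.

Let $\Omega =\{ |x|+c|t|<r\}$, where $r<1$ is so small that $\chi =1$
for $|x|\le r$. After cutting off the data, we obtain solutions in
$\Omega$ for $D_t^2-A$. They are unique by Lemma \ref{holmgren}, used
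in both directions of time.

(2) The operator $K_\chi =K(X_\chi ,Y_\chi )$ differs from $\chi K$ by a
matrix with entries in $C_0^\infty$. By \eqref{formII}, the map
$X_\chi u\mapsto Y_\chi u$, $u\in \cS$, extends to a bounded operator
$G$ between the corresponding $L^2$ spaces, with $\| G\| ^2\le \kappa$.
For $U=(u,p,q)$ we set
$$
JU=(u,p,-q),\qquad \Pi U=q-Gp,\qquad \Sigma =J+C_0\Pi ^*\Pi .
$$
For every $b>0$ we have
$\| q\| ^2\le (1+b)\kappa \| p\| ^2+(1+b^{-1})\| \Pi U\| ^2$. Hence the
bounded operator $\Sigma$ has a positive lower bound, if $C_0$ is large
in terms of $\kappa$. Since $\Pi K_\chi =0$, the operator
$\Sigma K_\chi =JK_\chi$ is symmetric on $\cS$. It follows that
$$
\frac d{dt}(\Sigma U,U)=2\re \big ( i\Sigma (D_t-K_\chi )U,U\big ) .
$$
By \eqref{conj} and Gronwall's lemma we obtain \eqref{noloss}, and the
same estimate for $L+B$ when $B$ has entries in
$C_0^\infty (\rr {1+d})$. It also holds for the adjoints, because
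$K_\chi ^*=JK_\chi J$. By duality, $L+B$ is well-posed in $\cS$, and
right-hand sides in $L^1([-T,T],L^2)$ give solutions in
$C([-T,T],L^2)$ which satisfy \eqref{noloss} with $\rho =\sigma =0$.

This gives existence in $\Omega$ for $D_t-K+B$, for every smooth $B$.
To prove uniqueness, let $U\in C^\infty (\Omega )$ be a solution with
zero data. Let $r'<r$, and let $\mathbf 1$ be the characteristic
function of $\{ t>0,\ |x|+ct<r'\}$. Solve $LU_1=-\mathbf 1BU$ in $L^2$,
with $U_1=0$ for $t\le 0$. Lemma \ref{holmgren} shows that
$\mathbf 1U=\mathbf 1U_1$. Therefore
$$
\| (\mathbf 1U)(t)\| \le C\int _0^t\| (\mathbf 1U)(t')\| \, dt',
$$
and $\mathbf 1U=0$. Negative times are handled in the same way.
\end{proof}

\begin{rem}\label{rem:symm}
Assume that the symbols satisfy $|Y(x,\xi )|\le \frac 12|X(x,\xi )|$.
At each point we can then write $Y(x,\xi )=GX(x,\xi )$ with a row $G$
of length at most $1/2$. The formula for $\Sigma$ above shows that the
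symbol of $K(X,Y)$ is uniformly symmetrizable, with an absolute
constant.
\end{rem}

\subsection{The set of solvability of a family}

A \emph{polynomial family} is a family $P_\alpha$, $\alpha \in \rr m$,
of operators \eqref{genP} whose coefficients are polynomials in
$(\alpha ,t,x)$. It is \emph{rational} if these polynomials have
rational coefficients. Let $I_j=(-1/j,1/j)$, $\Omega _j=I_j^{1+d}$ and
$\Omega _j^+=\Omega _j\cap \{ t>0\}$. The next lemma follows by a
standard category argument.

\begin{lemma}\label{baire}
For $P$ as in \eqref{genP}, the following conditions are equivalent.
\begin{enumerate}
\item $P$ is solvable.
\item There are $j$ and $C$ such that for every $g\in C_0^\infty (\rr d)$
there is $u\in H^{-j}(\rr {1+d})$, vanishing for $t<0$, with
$Pu=\delta \otimes g$ in $\Omega _j$ and
$\| u\| _{H^{-j}}\le C\| g\| _{H^j}$.
\item There are positive integers $j$ and $C$ such that
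\begin{equation}\label{dualest}
|(g,\phi (0,\cdot \, ))|^2\le C\| g\| _{H^j(I_j^d)}^2
\| P^*\phi \| _{H^j(\Omega _j^+)}^2
\end{equation}
for all $g\in C^\infty (\rr d)$ and $\phi \in C_0^\infty (\Omega _j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (1). Let $\mathcal F_j$ be the set of all $g$ in the Fr{\'e}chet
space $H^\infty (\rr d)$ for which $Pu=\delta \otimes g$ in $\Omega _j$
for some $u$ which vanishes for $t<0$ and has $\| u\| _{H^{-j}}\le j$.
These sets are convex and symmetric, they are closed by weak
compactness, and they cover $H^\infty$. By Baire's theorem, one of them
is a neighbourhood of zero. This gives (2), after $j$ is increased.

If (2) holds, then $(g,\phi (0,\cdot \, ))=(u,P^*\phi )$. The left-hand
side depends only on the restriction of $g$ to $I_j^d$, and the
right-hand side only on the restriction of $P^*\phi$ to $t>0$. Using
Sobolev extension operators we get (3). Finally, (3) implies (1) by the
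Hahn--Banach theorem.
\end{proof}

\begin{prop}\label{upper}
Let $P_\alpha$ be a polynomial family. Then the set of all $\alpha$ for
which $P_\alpha$ is solvable is an $F_\sigma$ set. It is an effective
$F_\sigma$ set when the family is rational.
\end{prop}

\begin{proof}
For fixed $j$ and $C$, condition \eqref{dualest} defines a closed set
of parameters. This proves the first claim. Let
$\varpi =(j^{-2}-t^2)\prod _i(j^{-2}-x_i^2)$. The functions
$\varpi ^{j+\nu +1}\phi _0$, where $\phi _0$ is a rational polynomial,
have the same closure in $C^{j+\nu}(\overline {\Omega _j})$ as
$C_0^\infty (\Omega _j)$. Hence it is equivalent to require
\eqref{dualest} for these $\phi$, extended by zero, and for rational
polynomials $g$. We take the squared Sobolev norms in \eqref{dualest}
to be the sums of the squared $L^2$ norms of the derivatives. For a
rational family, each instance of \eqref{dualest} is then a polynomial
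inequality in $\alpha$, with rational coefficients which can be computed
from $(j,C,g,\phi _0)$. The result follows from Remark
\ref{rem:tarski}, after the pairs $(j,C)$ have been enumerated.
\end{proof}

\subsection{A criterion for non-solvability}

Here we split the space variables as $x=(z,\pi ,y)$. Let $A$ be a
formally symmetric scalar second order operator with polynomial
coefficients. We say that $A$ is \emph{fibred} if the coefficients are
independent of $y$, no derivatives in $\pi$ occur, and the part of
order two in $D_z$ is $\sum c_iD_{z_i}^2$, with constants $c_i>0$. On
fixing $\pi$ and replacing $D_y$ by a real vector $\eta$, we then get
a symmetric elliptic operator $A_{\pi ,\eta}$ in the variables $z$.

\begin{defn}\label{def:unst}
A fibred operator $A$ is \emph{unstable} if, for every $r>0$ and all
sufficiently small $h>0$, there are $\pi _h$, $\eta _h$ and
$u_h\in C_0^\infty (\{ |z|<r\} )$ such that
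$$
|\pi _h|<r,\qquad |\eta _h|\le h^{-6},\qquad \| u_h\| =1,\qquad
(A_{\pi _h,\eta _h}u_h,u_h)\le -h^{-1},
$$
and $\| u_h\| _{H^j}=O(h^{-j})$ as $h\to 0$, for every $j$.
\end{defn}

\begin{prop}\label{nec}
If $A$ is unstable, then $D_t^2-A$ is not solvable, and $A$ is not
bounded from below on $C_0^\infty (V)$ for any neighbourhood $V$ of the
origin. If $X^*X-Y^*Y$ is unstable, then $D_t-K(X,Y)$ is not solvable.
\end{prop}

\begin{proof}
Assume that $D_t^2-A$ is solvable, and let $j$ be as in Lemma
\ref{baire} (2). Fix $r>0$ with $10r<1/j$, and set $T=r/c$, where $c$
is the constant in the definition of the cones of dependence. Let
$\pi _h,\eta _h$ and $u_h$ be as in Definition \ref{def:unst}. For
bounded $\pi$, the gradient of
$\pi \mapsto (A_{\pi ,\eta _h}u_h,u_h)$ is $O(h^{-12})$. Hence, for
small $h$,
\begin{equation}\label{neg}
(A_{\pi ,\eta _h}u_h,u_h)\le -(2h)^{-1}\quad \text{when}\quad
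|\pi -\pi _h|\le h^{12}.
\end{equation}
Let $\chi _h(\pi )$ be supported in this ball, have $L^2$ norm one, and
be obtained from a fixed test function by translation and dilation.
Let $\chi _0\in C_0^\infty (\{ |y|<r\} )$ have integral one, and set
$$
g=u_h(z)\chi _h(\pi )\chi _0(y)e^{iy\cdot \eta _h}.
$$
Then $g$ is supported in $|x|<3r$. Lemma \ref{baire} gives a solution
$u$ with $\| u\| _{H^{-j}}=O(h^{-C})$ for some $C$. By Lemma
\ref{holmgren}, $u$ vanishes when $t<T$ and $4r<|x|<8r$. After
multiplication by a fixed cutoff, we may therefore assume that, for
$t<T$, $u$ is supported in $|x|\le 4r$ and solves the equation for all
$x$.

For $t<T$, the distribution $v=\int ue^{-iy\cdot \eta _h}\, dy$
satisfies
$$
(D_t^2-A_{\pi ,\eta _h})v=\delta \otimes (u_h\chi _h).
$$
Let $H_\pi$ be the Dirichlet realization of $A_{\pi ,\eta _h}$ in the
ball $|z|<10r$. It is self-adjoint and bounded from below. Another
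solution in this ball is the function which vanishes for $t<0$ and
equals
$$
-\chi _h(\pi )H_\pi ^{-1/2}\sin (tH_\pi ^{1/2})u_h
$$
for $t>0$. The principal part of the equation for $v$ does not depend
on $h$, and Lemma \ref{holmgren} applies to it with the same $c$. Thus
the two solutions agree near $(0,T)\times \supp (u_h\chi _h)$.

Fix a non-zero $\psi \in C_0^\infty (0,T)$ with $\psi \ge 0$, and set
$$
\Psi (\zeta )=\int \psi (t)\zeta ^{-1/2}\sin (t\zeta ^{1/2})\, dt.
$$
By testing $v$ with $\psi u_h\chi _h$ we get, for some $C_1$,
\begin{equation}\label{polybound}
\int |\chi _h(\pi )|^2(\Psi (H_\pi )u_h,u_h)\, d\pi =O(h^{-C_1}).
\end{equation}
The function $\Psi$ is bounded on $[0,\infty )$, and it is a power
series in $-\zeta$ with positive coefficients. Hence for every
$N\ge 1$ there is $c_N>0$ such that
$\Psi (\zeta )\ge c_N\max (-\zeta ,0)^N-C$ on $\mathbf R$. By
\eqref{neg}, the spectral theorem and Jensen's inequality, the
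left-hand side of \eqref{polybound} is at least $c_N(2h)^{-N}-C$. This
is a contradiction when $N>C_1$.

Next assume that $A\ge -C$ on $C_0^\infty (V)$. Take a smooth quadratic
partition of unity $\sum \psi _i(y)^2=1$, formed by lattice translates
of one real function with small support. For bounded $(z,\pi )$, the
difference $A-\sum \psi _iA\psi _i=\frac 12\sum [\psi _i,[\psi _i,A]]$
is a bounded function. By translation invariance in $y$, $A$ is bounded
from below on all test functions supported where $(z,\pi )$ is small.
By Plancherel's formula and continuity, $A_{\pi ,\eta}$ is then bounded
from below near $z=0$, uniformly for small $\pi$ and all $\eta$. This
contradicts instability.

Finally, let $U=(u,p,q)$ vanish for $t<0$ and satisfy
$(D_t-K(X,Y))U=\delta \otimes (g,0,0)$ in a cube around the origin.
Then $(D_t^2-A)u=(D_t\delta )\otimes g$, where $A=X^*X-Y^*Y$. The
solution of $D_tu_1=u$ which vanishes for $t<0$ satisfies
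$(D_t^2-A)u_1=\delta \otimes g$. Hence the last claim follows from the
first one.
\end{proof}

\section{Fields associated with a Diophantine equation}\label{sec3}

In this section $S\subseteq \rr m$ is an effective $F_\sigma$ set, and
$k$ and $Q$ are given by Lemma \ref{coding}. We construct affine fields
to which Proposition \ref{suff} applies when $\alpha \in S$, and
Proposition \ref{nec} applies when $\alpha \notin S$.

\subsection{Operators in one and two variables}

Let $b\in \mathbf R$, and let $u$ run through the functions in
$C_0^\infty (\mathbf R_v)$ of norm one. We have
$\| (D_v\pm ibv)u\| ^2=\| D_vu\| ^2+b^2\| vu\| ^2\pm b$, and the bottom
of the spectrum of $D_v^2+b^2v^2$ is $|b|$. Hence
\begin{gather}
\inf \| (D_v-ibv)u\| ^2=|b|-b,\label{osc1}
\\[1ex]
\| (D_v+ibv)u\| ^2=\| (D_v-ibv)u\| ^2+2b.\label{osc2}
\end{gather}
By a dilation,
\begin{equation}\label{osc3}
\inf \big ( \| D_vu\| ^2+\| bv^2u\| ^2\big ) =c_0|b|^{2/3},
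\qquad 0<c_0\le \frac 54.
\end{equation}
Here $c_0$ is the lowest eigenvalue of $D_v^2+v^4$, and the upper bound
is obtained by testing with $e^{-v^2/2}$.

For $z=(z_1,z_2)\in \rr 2$, let $z^\perp =(-z_2,z_1)$. For
$f,\lambda \in \mathbf R$ we define the column of three operators
\begin{equation}\label{circle}
\mathcal C(z;f,\lambda )=
\big ( D_z-fz^\perp -i\lambda (|z|^2-1)z,\ f(|z|^2-1)\big ) .
\end{equation}
The next lemma shows that it detects whether $f$ is an integer.

\begin{lemma}\label{flux}
For all $f,\lambda \in \mathbf R$ and $u\in C_0^\infty (\rr 2)$,
$$
\| \mathcal C(z;f,\lambda )u\| ^2\ge \frac 13\dist (f,\mathbf Z)^2\| u\| ^2.
$$
If $f\in \mathbf Z$, then the infimum of the left-hand side over
$\| u\| =1$ tends to zero as $\lambda \to +\infty$.
\end{lemma}

\begin{proof}
In polar coordinates $(r,\varphi )$ we have
$$
|\mathcal Cu|^2=|(\partial _r+\lambda r(r^2-1))u|^2
+|(r^{-1}D_\varphi -fr)u|^2+f^2(r^2-1)^2|u|^2.
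$$
We drop the first term and expand $u$ in a Fourier series in $\varphi$.
It is then enough to prove that
$$
(n/r-fr)^2+f^2(r^2-1)^2\ge \frac 13\dist (f,\mathbf Z)^2,
\qquad n\in \mathbf Z,\ r>0.
$$
If $r^2\ge 2$, then the left-hand side is at least $f^2$. If $r^2\le 2$,
the inequality follows from the Cauchy--Schwarz inequality and
$$
n-f=r(n/r-fr)+f(r^2-1).
$$

For $f\in \mathbf Z$, take
$u=e^{if\varphi}\psi (r)e^{-\lambda (r^2-1)^2/4}$, where
$\psi \in C_0^\infty (0,\infty )$ equals $1$ near $r=1$. Then $\| u\| ^2$
is of order $\lambda ^{-1/2}$, and the integral of the first term above
is exponentially small. The other two terms equal $|u|^2$ times a
continuous function which vanishes on the circle $r=1$. The measures
$|u|^2dz/\| u\| ^2$ concentrate on this circle, and the result follows.
\end{proof}

\subsection{The model operators}

The model operators act in the variables
$$
z=(z^0,\dots ,z^k,v_1,v_2,v_3),\qquad z^i\in \rr 2,\ v_i\in \mathbf R,
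$$
and depend on real parameters $s=(s_0,\dots ,s_{k+1})$,
$f=(f_0,\dots ,f_k)$ and $\lambda$. Fix an integer
$\ell \ge \max (1,\deg Q)$, and define the polynomials
\begin{gather*}
Q_0(s)=s_0^\ell \, Q(s_1/s_0,\dots ,s_k/s_0),
\\[1ex]
\vartheta =s_0^{\ell +1},\qquad b_\alpha =s_0^\ell (s_2\alpha -s'),
\end{gather*}
where $s'=(s_3,\dots ,s_{m+2})$. Let $X^0$ be the column with the
entries
\begin{gather}
\mathcal C(z^i;f_i,\lambda ),\quad i=0,\dots ,k,\label{X1}
\\[1ex]
f_0Q_0(s),\qquad f_0(s_1s_{k+1}-s_0),\qquad
s_0f_i-s_if_0,\quad i=1,\dots ,k,\label{X2}
\\[1ex]
D_{v_1},\qquad \vartheta ^3f_0v_1^2,\qquad 2\vartheta f_0,\qquad
D_{v_2}-if_0v_2.\label{X3}
\end{gather}
The entries \eqref{X1} will force $f$ to be close to a lattice point,
\eqref{X3} will select the points with $f_0=1$, and \eqref{X2} will
impose the equation $Q=0$. Finally, let
$W=D_{v_3}-12i\vartheta ^2f_0v_3$, and
\begin{equation}\label{model}
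\begin{alignedat}{2}
X&=(X^0,W),&\qquad
\mu _\alpha &=\tfrac 67\big ( 7\vartheta ^2-|b_\alpha |^2\big ) f_0,
\\[1ex]
X_\alpha &=(X^0,W,f_0b_\alpha ),&\qquad Y&=\tfrac 12W^*.
\end{alignedat}
\end{equation}
The first line is used for scalar operators, and the second one for
systems.

Let $\Phi (s,f)$ be the sum of the squares of the numbers \eqref{X2}.
By Lemma \ref{flux}, \eqref{osc1} and \eqref{osc3},
\begin{equation}\label{lower}
\| X^0u\| ^2\ge E(s,f)\| u\| ^2,
\end{equation}
where
$$
E(s,f)=\frac 13\dist (f,\mathbf Z^{k+1})^2+\Phi (s,f)
+\vartheta ^2\big ( c_0|f_0|^{2/3}+4f_0^2\big ) +|f_0|-f_0.
$$

\begin{lemma}\label{arith}
Let $\alpha \in S$. Then there is $r>0$ such that
\begin{equation}\label{key}
E(s,f)+|b_\alpha |^2\min (f_0,f_0^2)\ge 7\vartheta ^2f_0,
\qquad |s|<r,\ f\in \rr {k+1}.
\end{equation}
\end{lemma}

\begin{proof}
Assume that \eqref{key} fails along a sequence of pairs $(s,f)$ with
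$s\to 0$. All statements below refer to late terms of this sequence.
If $f_0\le 0$, then the left-hand side is at least
$(2-|b_\alpha |^2)|f_0|\ge 0$, and \eqref{key} holds. Hence $f_0>0$. Now
all terms on the left-hand side are non-negative, so each of them is
smaller than $7\vartheta ^2f_0$. In particular $s_0\neq 0$, and
$$
(c_0/7)^3<f_0<7/4.
$$
Consequently $\dist (f,\mathbf Z^{k+1})$, $|b_\alpha |$ and all the
numbers \eqref{X2} are $O(|s_0|^{\ell +1})$. By the bounds for $f_0$,
the lattice point nearest to $f$ has the form $(1,n)$, with
$n\in \mathbf Z^k$.

Let $\theta =(s_1,\dots ,s_k)/s_0$. From \eqref{X2} we get
$s_0n_i-s_i=O(|s_0|^{\ell +1})$, and thus
$$
|n-\theta |=O(|s_0|^\ell ),\qquad Q(\theta )=O(|s_0|),\qquad
\theta _1s_{k+1}-1=O(|s_0|^\ell ).
$$
Both $n$ and $\theta$ are $O(|s_0|^{-1})$, so that
$$
|Q(n)-Q(\theta )|\le C|s_0|^{1-\ell}|n-\theta |=O(|s_0|).
$$
Hence the integer $Q(n)$ vanishes. Since $s_{k+1}\to 0$, we have
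$|\theta _1|\to \infty$, and therefore $n_1\to \infty$. On the other
hand, $b_\alpha =\vartheta (\theta _2\alpha -\theta ')$, which shows that
$n_2\alpha -n'$ stays bounded. This contradicts Lemma \ref{coding} (1).
\end{proof}

\begin{prop}\label{dich}
The operators \eqref{model} have the following properties.
\begin{enumerate}
\item If $\alpha \in S$, then there is $r>0$ such that
\begin{equation}\label{modelineq}
(\mu _\alpha u,u)\le \tfrac 67\| Xu\| ^2\quad \text{and}\quad
\| Yu\| ^2\le \tfrac 67\| X_\alpha u\| ^2
\end{equation}
for $|s|<r$, all $f$ and $\lambda$, and all $u\in C_0^\infty$.
\item If $\alpha \notin S$, then there are arbitrarily small $s$ such
that
$$
(\mu _\alpha u,u)>\| Xu\| ^2\quad \text{and}\quad
\| Yu\| ^2>\| X_\alpha u\| ^2
$$
for some $f$, $\lambda$ and $u\in C_0^\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $\| u\| =1$. By \eqref{osc2},
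\begin{equation}\label{Yid}
\| Yu\| ^2=\tfrac 14\| Wu\| ^2+6\vartheta ^2f_0.
\end{equation}
If $\alpha \in S$, then \eqref{lower} and \eqref{key} give
$$
(7\vartheta ^2-|b_\alpha |^2)f_0\le \| X^0u\| ^2\quad \text{and}\quad
7\vartheta ^2f_0\le \| X^0u\| ^2+f_0^2|b_\alpha |^2.
$$
Together with \eqref{Yid}, this proves (1).

Let $\alpha \notin S$, and let $n$ be a zero of $Q$ as in Lemma
\ref{coding} (2). Take
$$
s=(s_0,s_0n,1/n_1)\quad \text{and}\quad f=(1,n).
$$
By choosing first $n_1$ large and then $s_0>0$ small, we can make $s$
arbitrarily small. We have $\Phi (s,f)=0$ and
$|b_\alpha |^2\le \vartheta ^2/4$. Let $u$ be a tensor product of
functions of $z^0,\dots ,z^k,v_1,v_2,v_3$. By Lemma \ref{flux},
\eqref{osc1} and \eqref{osc3}, we can choose $\lambda$ and the factors
so that $\| Xu\| ^2$ is as close to $(c_0+4)\vartheta ^2$ as we like. In
particular, we can achieve $\| Xu\| ^2\le \frac {11}2\vartheta ^2$. Then
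both $\| Xu\| ^2-(\mu _\alpha u,u)$ and $\| X_\alpha u\| ^2-\| Yu\| ^2$
are at most
$$
\| Xu\| ^2+|b_\alpha |^2-6\vartheta ^2\le -\vartheta ^2/4<0,
$$
which proves (2).
\end{proof}

\subsection{Rescaling, and lifting to affine fields}

It remains to turn the parameters into variables and covariables, and
to lower the degree of the coefficients.

\begin{prop}\label{lift}
For some $d$, there are columns of fields $\mathcal X$ and
$\mathcal X_\alpha$, a field $\mathcal Y$ and a real field
$\mathcal M_\alpha$ on $\rr d$, in variables $x=(z,\pi ,y)$, with the
following properties.
\begin{enumerate}
\item Their coefficients are rational polynomials in $(\alpha ,x)$.
The degree in $\alpha$ is zero for $\mathcal X$ and $\mathcal Y$, at
most one for $\mathcal X_\alpha$, and at most two for
$\mathcal M_\alpha$. One of the entries of $\mathcal X_\alpha$ is
$2\mathcal Y^*$.
\item All the fields become affine after one change of the variables
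$x$. This change and its inverse are polynomial with integer
coefficients, fix the origin, and have Jacobian one.
\item If $\alpha \in S$, then $(\mathcal X,\mathcal M_\alpha )$ satisfies
\eqref{formI} and $(\mathcal X_\alpha ,\mathcal Y)$ satisfies
\eqref{formII}, for $\kappa =9/10$ and some neighbourhood $V$ of the
origin.
\item If $\alpha \notin S$, then
$\mathcal X^*\mathcal X-\mathcal M_\alpha$ and
$\mathcal X_\alpha ^*\mathcal X_\alpha -\mathcal Y^*\mathcal Y$ are
unstable.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: rescaling.} Write $f_{k+1}=\lambda$. The operator $Y$ and
all entries of $X$ and $X_\alpha$ have the form
$$
Z=a\cdot D_z+\sum _{l=0}^{k+1}p_l(z,s)f_l,
$$
where $a$ is a constant vector, and $p_l$ is a polynomial of degree at
most three in $z$. We introduce variables $\ep$ and
$y_0,\dots ,y_{k+1}$, put $\pi =(s,\ep )$, and define the fields
\begin{equation}\label{hat}
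\begin{aligned}
\widehat Z&=a\cdot D_z+\sum _l\ep ^4p_l(z/\ep ,s)D_{y_l},
\\[1ex]
\widehat \mu _\alpha &=\tfrac 67\, \ep ^3
\big ( 7\vartheta ^2-|b_\alpha |^2\big ) D_{y_0}.
\end{aligned}
\end{equation}
The coefficients of the $D_{y_l}$ are polynomials in $w=(z,\pi )$ which
vanish at $w=0$. Fix $s$ and $\ep \neq 0$, and replace $D_{y_l}$ by
$\eta _l$. In the variables $z/\ep$, the operators \eqref{hat} then
become
\begin{equation}\label{scaling}
\ep ^{-1}Z\quad \text{and}\quad \ep ^{-2}\mu _\alpha ,\qquad
\text{with}\quad f_l=\ep ^5\eta _l.
\end{equation}
Hence, by Plancherel's formula in $y$ and integration in $\pi$, the
inequalities \eqref{modelineq} hold for the fields \eqref{hat}, when
$\alpha \in S$ and the test function is supported where $|s|$ is small.

\smallskip

\emph{Step 2: lifting.} Let $\ell '$ bound the degrees in $w$ of the
coefficients in \eqref{hat}. We enlarge $y$ to a collection of variables
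$y_{l,\gamma}$, where $\gamma$ is a multi-index for $w$ with
$|\gamma |\le \ell '$, and $y_{l,0}=y_l$. Let $D'$ be the column of all
$D_{y_{l,\gamma}}$ with $\gamma \neq 0$. Define coordinates
$(w,\widetilde y)$ by the identities
$$
\sum _\gamma y_{l,\gamma}\, \zeta ^\gamma =
\sum _\gamma \widetilde y_{l,\gamma}\, (\zeta +w)^\gamma
$$
between polynomials in $\zeta$. For fixed $w$ this is a triangular
linear substitution with unit diagonal. Hence it is a change of
variables of the kind described in (2). Let $e_i$ be the unit
multi-indices. Differentiation of the identities shows that, in the new
coordinates, $D_{w_i}$ becomes the affine field
$$
D_{w_i}-\sum _l\sum _{|\gamma |<\ell '}(\gamma _i+1)\,
\widetilde y_{l,\gamma +e_i}D_{\widetilde y_{l,\gamma}},
$$
and that
$$
T_{l,\gamma}=\sum _{\beta \le \gamma}\binom \gamma \beta
w^{\gamma -\beta}D_{y_{l,\beta}}
$$
becomes $D_{\widetilde y_{l,\gamma}}$.

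In \eqref{hat}, replace each monomial $w^\gamma D_{y_l}$ by
$w_iT_{l,\gamma -e_i}$, where $i$ is the first index with
$\gamma _i>0$. This is possible because $\gamma \neq 0$. Denote the
resulting fields by $\widetilde Z$ and $\widetilde \mu _\alpha$. They are
affine in the new coordinates, and the replacement is linear and
commutes with taking adjoints. Moreover,
\begin{equation}\label{error}
\widetilde Z-\widehat Z=O(|w|)D',\qquad
\widetilde \mu _\alpha -\widehat \mu _\alpha =O(|w|)D',
\end{equation}
where $O(|w|)$ stands for a row of polynomials in $w$ which vanish at
the origin. Let $R$ be the column of all the fields
$$
T_{l,\gamma +e_i}-w_iT_{l,\gamma}
=\sum _{\beta \le \gamma}\binom \gamma \beta
w^{\gamma -\beta}D_{y_{l,\beta +e_i}}
=D_{y_{l,\gamma +e_i}}+O(|w|)D',
$$
with $|\gamma |<\ell '$. These are also affine in the new coordinates.
We set
$$
\mathcal X=(\widetilde X,R),\qquad
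\mathcal X_\alpha =(\widetilde X_\alpha ,R),\qquad
\mathcal Y=\widetilde Y,\qquad \mathcal M_\alpha =\widetilde \mu _\alpha .
$$
Then (1) and (2) hold.

\smallskip

\emph{Step 3: proof of \textup{(3)}.} Let $\alpha \in S$, and let $u$ be
a test function supported where $|w|<r$. If $r$ is small, then
$\| D'u\| \le 2\| Ru\|$. By \eqref{error},
$$
\| \widehat Xu\| \le (1+Cr)\| \mathcal Xu\| \quad \text{and}\quad
\| \widehat X_\alpha u\| \le (1+Cr)\| \mathcal X_\alpha u\| .
$$
The inequalities of Step 1 are not affected by the additional
variables. Using them and \eqref{error} once more, we get
\begin{align*}
(\mathcal M_\alpha u,u)&\le \tfrac 67(1+Cr)^2\| \mathcal Xu\| ^2
+Cr\| \mathcal Xu\| \, \| u\| ,
\\[1ex]
\| \mathcal Yu\| &\le \Big ( \big ( \tfrac 67\big ) ^{1/2}(1+Cr)+Cr\Big )
\| \mathcal X_\alpha u\| .
\end{align*}
This gives (3) when $r$ is small enough.

\smallskip

\emph{Step 4: proof of \textup{(4)}.} In the coordinates $(z,\pi ,y)$,
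both operators in (4) are fibred, with $c_i$ equal to $1$ or $3/4$. Let
$\alpha \notin S$ and $r>0$. Choose $s$, $f_0,\dots ,f_{k+1}$ and $u$ as
in Proposition \ref{dich} (2), with $|s|<r$ and $\| u\| =1$. Let
$\pi _h=(s,h)$, and let $u_h$ be the normalized multiple of $u(z/h)$.
Let $\eta _h$ have the components $\eta _{l,0}=h^{-5}f_l$, and
$\eta _{l,\gamma}=0$ for $\gamma \neq 0$. At this frequency, $R$ and the
differences \eqref{error} vanish. By \eqref{scaling}, the two quadratic
forms at $u_h$ are negative constants times $h^{-2}$. Hence the
conditions in Definition \ref{def:unst} hold for small $h$.
\end{proof}

\section{Universality and undecidability for hyperbolic
Cauchy problems}\label{sec4}

\subsection{Sets of well-posedness}

In each dimension, fix a real function $\chi \in C_0^\infty (\rr d)$
which equals $1$ near the origin, and set $\chi _N(x)=\chi (Nx)$. Our
first main result is the following.

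\begin{thm}\label{main1}
Let $S\subseteq \rr m$ be an effective $F_\sigma$ set. Then for some $d$
there are rational polynomial families
$$
P_\alpha =D_t^2-A_\alpha ,\quad A_\alpha =\sum _{j=1}^MZ_j^2+Z_0(\alpha ),
\qquad \text{and}\qquad L_\alpha =D_t-K_\alpha
$$
on $\rr {1+d}$ with the following properties. The $Z_j$ are real affine
fields, of which only $Z_0$ depends on $\alpha$, with degree at most
two. The matrix $K_\alpha$ consists of affine fields, is affine in
$\alpha$, and has a uniformly symmetrizable symbol. For every
$\alpha \in \rr m$, the following conditions are equivalent:
\begin{enumerate}
\item $\alpha \in S$;
\item $P_\alpha$ is well-posed;
\item $P_\alpha$ is solvable;
\item $A_\alpha$ is bounded from below on $C_0^\infty (V)$, for some
neighbourhood $V$ of the origin;
\item $L_\alpha$ is strongly hyperbolic;
\item $L_\alpha$ is solvable;
\item $D_t^2-\chi _NA_\alpha \chi _N$ is well-posed in $\cS$ for some
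integer $N\ge 1$;
\item $D_t-\chi _NK_\alpha$ is well-posed in $\cS$ for some integer
$N\ge 1$.
\end{enumerate}
If they hold, then $D_t-\chi _NK_\alpha$ satisfies the estimates
\eqref{noloss} for all large $N$.
\end{thm}

\begin{proof}
Take the fields of Proposition \ref{lift}, written in the coordinates
in which they are affine, and set
$$
A_\alpha =\mathcal X^*\mathcal X-\mathcal M_\alpha ,\qquad
K_\alpha =K(\mathcal X_\alpha ,\mathcal Y).
$$
By \eqref{squares}, $A_\alpha$ has the required form. The symbols of
$\mathcal Y$ and $\mathcal Y^*$ have the same modulus, and
$2\mathcal Y^*$ is an entry of $\mathcal X_\alpha$. Hence Remark
\ref{rem:symm} applies to $K_\alpha$ for every $\alpha$. The change of
variables preserves $L^2$ norms, adjoints and solvability.

If $\alpha \in S$, then (2)--(8) and the last assertion follow from
Proposition \ref{lift} (3) and Proposition \ref{suff}. If
$\alpha \notin S$, then (3), (4) and (6) fail, by Proposition \ref{lift}
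(4) and Proposition \ref{nec}. Since $\chi _N=1$ near the origin, each
of (2) and (7) implies (3), and each of (5) and (8) implies (6). Hence
these conditions fail as well.
\end{proof}

When real coefficients are allowed, effectivity disappears from the
statement.

\begin{thm}\label{main2}
Let $S\subseteq \rr m$.
\begin{enumerate}
\item $S$ is the set of solvability of a rational polynomial family if
and only if it is an effective $F_\sigma$ set.
\item $S$ is the set of solvability of a polynomial family if and only
if it is an $F_\sigma$ set.
\item For every $F_\sigma$ set $S$, all conclusions of Theorem
\ref{main1} hold, except for the rationality of $Z_0(\alpha )$ and
$K_\alpha$. The dimension $d$, the size of $K_\alpha$ and the fields
$Z_1,\dots ,Z_M$ can be chosen to depend only on $m$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{upper} and Theorem \ref{main1}, it is enough to prove
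(3). We use the classical construction of a universal set. Let
$(j_l,B_l)$, $l\ge 1$, be a computable enumeration of all pairs of a
positive integer and a rational ball in $\rr m$. Write the points of
the Cantor set as $\tau =\sum \tau _l3^{-l}$, with
$\tau _l\in \{ 0,2\}$. For each $l$ we can compute a finite union $O_l$
of open rational intervals which meets the Cantor set exactly where
$\tau _l=2$. By Remark \ref{rem:tarski}, the complement
$\mathcal U\subseteq \rr {1+m}$ of
$$
\bigcap _{j\ge 1}\ \bigcup _{j_l=j}O_l\times B_l
$$
is an effective $F_\sigma$ set. Let $P_{(\tau ,\alpha )}$ and
$L_{(\tau ,\alpha )}$ be the families which Theorem \ref{main1} gives for
$\mathcal U$.

Now let $\rr m\setminus S=\bigcap U_j$, with $U_j$ open. Choose
$\tau _l=2$ if $B_l\subseteq U_{j_l}$, and $\tau _l=0$ otherwise. Then
$(\tau ,\alpha )\in \mathcal U$ if and only if $\alpha \in S$. The result
follows by keeping this $\tau$ fixed.
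\end{proof}

\begin{example}
The set $\mathbf Q\subseteq \mathbf R$ is an effective $F_\sigma$ set.
Hence there are real affine fields $Z_j,B_0,B_1,B_2$, with rational
coefficients, such that
$$
D_t^2-\sum _{j=1}^MZ_j^2-B_0-\alpha B_1-\alpha ^2B_2
$$
is well-posed for rational $\alpha$, and not solvable for irrational
$\alpha$. A finite Boolean combination of equations and inequalities
between continuous functions of $\alpha$ defines a $G_\delta$ set, and so
does a countable conjunction of such conditions. Since $\mathbf Q$ is
not a $G_\delta$ set, the Levi condition for this principal part cannot
be written in that form. In particular, it is not semialgebraic. The
same applies to the strong hyperbolicity of the corresponding systems.
\end{example}

\subsection{Applications to decision problems and to
$\SG$-hyperbolic operators}

A set $S\subseteq \mathbf N$ is of class $\Sigma ^0_2$ if
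\begin{equation}\label{sigma2}
a\in S\quad \Longleftrightarrow \quad \exists j\ \forall l\ \mathcal R(a,j,l)
\end{equation}
for a decidable relation $\mathcal R$. It is
\emph{$\Sigma ^0_2$-complete} if, in addition, every set of this class
is the inverse image of $S$ under a computable map. Such sets exist,
and neither they nor their complements are recursively enumerable (see
\cite{Ro}). An example is the set of codes of the programs which halt
on only finitely many inputs.

\begin{cor}\label{undec}
There are families as in Theorem \ref{main1}, with $m=1$, such that the
set of all $a\in \mathbf N$ for which $P_a$ is well-posed, or
equivalently $L_a$ is strongly hyperbolic, is $\Sigma ^0_2$-complete.
In particular, no algorithm decides any of the following questions,
even in one fixed dimension:
\begin{enumerate}
\item whether a rational affine first order term, added to a certain
fixed second order hyperbolic operator, gives a well-posed Cauchy
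problem;
\item whether a first order system with rational affine coefficients
and uniformly symmetrizable symbol is strongly hyperbolic, or
well-posed;
\item whether an operator $\sum Z_j^2+Z_0$, formed by rational real
affine fields, is bounded from below near the origin.
\end{enumerate}
\end{cor}

\begin{proof}
Let $S$ be a $\Sigma ^0_2$-complete set, given by \eqref{sigma2}. Let
$U_j$ be the union of the rational intervals which do not meet
$\mathbf N$, and of the intervals $(a-1,a+1)$ for which
$\mathcal R(a,j,l)$ fails for some $l$. Then \eqref{Fsigma} holds, with
a recursively enumerable set $\mathcal E$. The result now follows from
Theorem \ref{main1}.
\end{proof}

\begin{rem}
By the proof of Proposition \ref{upper}, solvability is a $\Sigma ^0_2$
property of operators \eqref{genP} with rational polynomial
coefficients. Thus Corollary \ref{undec} gives its exact complexity. It
also follows that every effective list of checkable sufficient
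conditions misses some well-posed $P_a$, and that every effective list
of checkable necessary conditions is satisfied by some $P_a$ which is
not solvable. Likewise, for any sound and recursively axiomatized
theory, some $P_a$ is well-posed although the theory does not prove it.
\end{rem}

Finally, we return to the global problems of \cite{CJT,CoRo}. The
operators
\begin{equation}\label{SGops}
D_t^2-\chi _NA_a\chi _N\quad \text{and}\quad D_t-\chi _NK_a
\end{equation}
have real characteristic roots, and their spatial parts have classical
symbols in $\SG ^{2,2}$ and $\SG ^{1,1}$, respectively.

\begin{cor}
Let $A_a$ and $K_a$ be as in Corollary \ref{undec}. For each of the two
families \eqref{SGops}, the set of all pairs of integers $(a,N)$, with
$a\in \mathbf N$ and $N\ge 1$, for which the operator is well-posed in
$\cS$ is not recursively enumerable.
\end{cor}

\begin{proof}
By (7) and (8) in Theorem \ref{main1}, the projection of this set on the
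first coordinate is $\Sigma ^0_2$-complete. Projections of recursively
enumerable sets are recursively enumerable.
\end{proof}

Thus, once the multiplicities are allowed to vary, no checkable
substitute for the $\SG$-Levi condition of \cite{CJT,CoRo} is both
necessary and sufficient for global well-posedness, even for scalar
operators of order two.

\begin{thebibliography}{99}

\bibitem{AAC} A. Abdeljawad, A. Ascanelli, S. Coriasco
\emph{Deterministic and stochastic Cauchy problems for a class of weakly
hyperbolic operators on $\rr n$}, arXiv:1810.05009.

\bibitem{Ar} V. I. Arnold \emph{Algebraic unsolvability of the problem
of Lyapunov stability and the problem of topological classification of
singular points of an analytic system of differential equations},
Funct. Anal. Appl. \textbf{4} (1970), 173--180.

\bibitem{BeNi} E. Bernardi, T. Nishitani \emph{On the Cauchy problem for
non-effectively hyperbolic operators, the Gevrey 5 well-posedness},
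J. Anal. Math. \textbf{105} (2008), 197--240.

\bibitem{Ch} J. Chazarain \emph{Op{\'e}rateurs hyperboliques {\`a}
caract{\'e}ristiques de multiplicit{\'e} constante}, Ann. Inst. Fourier
\textbf{24} (1974), 173--202.

\bibitem{Co} H. O. Cordes \emph{The Technique of Pseudodifferential
Operators}, Cambridge Univ. Press, 1995.

\bibitem{CJT} S. Coriasco, K. Johansson, J. Toft \emph{Calculus,
continuity and global wave-front properties for Fourier integral
operators on $\rr d$}, arXiv:1307.6249.

\bibitem{CoRo} S. Coriasco, L. Rodino \emph{Cauchy problem for
$\SG$-hyperbolic equations with constant multiplicities}, Ricerche Mat.
\textbf{48} (Suppl.) (1999), 25--43.

\bibitem{Da} M. Davis \emph{Hilbert's tenth problem is unsolvable},
Amer. Math. Monthly \textbf{80} (1973), 233--269.

\bibitem{DeLi} J. Denef, L. Lipshitz \emph{Power series solutions of
algebraic differential equations}, Math. Ann. \textbf{267} (1984),
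213--238.

\bibitem{FlSt} H. Flaschka, G. Strang \emph{The correctness of the
Cauchy problem}, Adv. Math. \textbf{6} (1971), 347--379.

\bibitem{Ga} L. G{\aa}rding \emph{Linear hyperbolic partial differential
equations with constant coefficients}, Acta Math. \textbf{85} (1951),
1--62.

\bibitem{Ho77} L. H{\"o}rmander \emph{The Cauchy problem for
differential equations with double characteristics}, J. Anal. Math.
\textbf{32} (1977), 118--196.

\bibitem{Ho} L. H{\"o}rmander \emph{The Analysis of Linear Partial
Differential Operators}, vol. I and III, Springer-Verlag, 1983, 1985.

\bibitem{IvPe} V. Ya. Ivrii, V. M. Petkov \emph{Necessary conditions for
the Cauchy problem for non-strictly hyperbolic equations to be
well-posed}, Russian Math. Surveys \textbf{29}:5 (1974), 1--70.

\bibitem{Kr} H.-O. Kreiss \emph{{\"U}ber Matrizen die beschr{\"a}nkte
Halbgruppen erzeugen}, Math. Scand. \textbf{7} (1959), 71--80.

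\bibitem{Ma} Yu. V. Matiyasevich \emph{Hilbert's Tenth Problem}, MIT
Press, 1993.

\bibitem{Met} G. M{\'e}tivier \emph{$L^2$ well-posed Cauchy problems and
symmetrizability of first order systems}, J. {\'E}c. polytech. Math.
\textbf{1} (2014), 39--70.

\bibitem{MuRi} D. M{\"u}ller, F. Ricci \emph{Solvability for a class of
doubly characteristic differential operators on 2-step nilpotent
groups}, Ann. of Math. \textbf{143} (1996), 1--49.

\bibitem{Ni1} T. Nishitani \emph{A necessary and sufficient condition
for the hyperbolicity of second order equations in two independent
variables}, J. Math. Kyoto Univ. \textbf{24} (1984), 91--104.

\bibitem{Ni2} T. Nishitani \emph{Cauchy Problem for Differential
Operators with Double Characteristics}, Lecture Notes in Math. 2202,
Springer, 2017.

\bibitem{Ni3} T. Nishitani \emph{A completion of our earlier work on the
Cauchy problem for non-effectively hyperbolic operators},
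arXiv:2602.23591.

\bibitem{Ri} D. Richardson \emph{Some undecidable problems involving
elementary functions of a real variable}, J. Symbolic Logic \textbf{33}
(1968), 514--520.

\bibitem{Ro} H. Rogers \emph{Theory of Recursive Functions and Effective
Computability}, McGraw-Hill, 1967.

\bibitem{RoSt} L. P. Rothschild, E. M. Stein \emph{Hypoelliptic
differential operators and nilpotent groups}, Acta Math. \textbf{137}
(1976), 247--320.

\bibitem{RuSa} M. Ruzhansky, B. Sabitbek \emph{Hyperbolic systems with
non-diagonalisable principal part and variable multiplicities, IV:
time-dependent characteristics, representation of solutions and
regularity}, arXiv:2611.21585.

\bibitem{St} G. Strang \emph{Necessary and insufficient conditions for
well-posed Cauchy problems}, J. Differential Equations \textbf{2}
(1966), 107--114.

\bibitem{Ta} A. Tarski \emph{A Decision Method for Elementary Algebra
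and Geometry}, Univ. of California Press, 1951.

\bibitem{Wi} E. Witten \emph{Supersymmetry and Morse theory},
J. Differential Geom. \textbf{17} (1982), 661--692.

\end{thebibliography}

\end{document}
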